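\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb, dsfont}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\bone}{\mathds 1}
\DeclareMathOperator{\Leb}{Leb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the strong laws\\ for integrated supOU processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorems of Grahovac and Kevei on the almost sure
growth of integrated supOU processes. By delaying each jump of the driving noise
by an exponential time, we write the integrated process as a conditional
expectation of a L\'evy process, so that Doob's inequality applies to it. The
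Marcinkiewicz--Zygmund type strong law then reduces to summing geometric series.
One argument covers both finite and infinite variation. In the latter case it also
removes a logarithmic factor from the known bound, reaches the critical exponent,
and gives the law of the iterated logarithm.

\textit{AMS 2020 Subject Classifications:} 60F15, 60G17, 60G55, 60G57
\end{abstract}

\section{Introduction}

Let $\Lambda$ be a homogeneous L\'evy basis on $(0,\infty)\times\R$ with generating
quadruple $(a,b,\lambda,\pi)$. Thus $\Lambda$ takes independent values on disjoint
sets, and its value on a set of $\pi\times\Leb$ measure $m$ is infinitely divisible
with triplet $(ma,mb,m\lambda)$. Suppose that
\begin{equation}\label{eq:basic}
m_{-1}(\pi):=\int_{(0,\infty)}x^{-1}\pi(\dd x)<\infty,
\qquad \int_{|z|>1}\log|z|\,\lambda(\dd z)<\infty .
\end{equation}
The \textit{supOU process} of Barndorff-Nielsen \cite{Barn} and the associated
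\textit{integrated process} are
\[
X(u)=\int_{(0,\infty)\times(-\infty,u]}e^{-x(u-s)}\Lambda(\dd x,\dd s),
\qquad X^*(t)=\int_0^tX(u)\,\dd u .
\]
The stationary process $X$ may have both heavy tails and long range dependence,
and $X^*$ has several types of weak limits \cite{GLT,GM}.

The main results of Grahovac and Kevei \cite[Theorems 1 and 2]{GK} bound the almost
sure growth of $X^*$ when $b=0$. They give conditions under which the centered
process is $o(t^{1/\gamma})$, as in the Marcinkiewicz--Zygmund theorem, or at least
$O(t^{1/\gamma}\log t)$. The proofs take two separate routes. If the small jumps
have finite variation, $X^*$ is compared with a L\'evy process, and the error is
controlled by counting Poisson points in countably many regions. If they have
infinite variation, the tools are exponential moments of truncated processes and
Kolmogorov's continuity theorem. Grahovac, Kevei and Mihal\v{c}i\'c \cite{GKM}
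recently extended both theorems to mixed moving averages and removed an extra
assumption at $\gamma=1$. The two cases and the factor $\log t$ remain in their work.

Here we prove both theorems, in a stronger form, from one observation. A jump of
size $z$ and decay rate $x$ adds a total of $z/x$ to $X^*$, spread over time
according to the exponential density with rate $x$. Suppose instead that the whole
amount is added at once, after an independent exponential delay. The delayed jumps
form a Poisson random measure with the original intensity, so the result is a
L\'evy process. Averaging over the delays gives back $X^*$. By Jensen's inequality,
$X^*$ therefore inherits the maximal inequalities of a L\'evy process.

The ingredients are classical. Invariance under independent delays is the
displacement theorem \cite[Chapter 5]{Kingman}, known in queueing theory as the
Poisson output property of the $M/G/\infty$ queue \cite{Mirasol}. We are not aware
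of an earlier use of it for the present problem. We split the process into an $L^1$
part and an $L^2$ part, as in the usual proof of the Marcinkiewicz--Zygmund theorem
\cite{Gut}. For the law of the iterated logarithm we follow the known scheme of
combining an integrable maximal function with a martingale approximation; see
Cuny \cite{Cuny}. We use no result of \cite{GK} or \cite{GKM}, but the elementary
relations \eqref{eq:Ybound} and \eqref{eq:langevin} below are taken from the
decomposition of $X^*$ in \cite{GK}.

In Section \ref{sec:main} we state two theorems and deduce those of \cite{GK}.
Section \ref{sec:pre} gives the coupling and the maximal inequalities, and the
theorems are proved in Sections \ref{sec:slln} and \ref{sec:lil}. The Appendix
determines when $X^*$ exists.

We write $\rho=\pi\times\lambda$, a measure in the variables $(x,z)$, and
$\|F\|_T=\sup_{0\le t\le T}|F(t)|$. The letter $c$ stands for finite constants that
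depend only on $\gamma$.

\section{Almost sure rates of growth}\label{sec:main}

From now on $b=0$, the drift $a$ is arbitrary, and, to exclude a deterministic
process, $\pi$ and $\lambda$ are nonzero. Put
\[
g_u(x,s)=e^{-x(u-s)}\bone(s\le u),\qquad f_t(x,s)=\int_0^tg_u(x,s)\,\dd u .
\]
The L\'evy--It\^o decomposition of $\Lambda$ \cite{Pedersen} gives
\begin{equation}\label{eq:LI}
X(u)=a\,m_{-1}(\pi)+\int_{|z|\le1}zg_u\,\dd(\mu-\nu)+Y(u),
\qquad Y(u)=\int_{|z|>1}zg_u\,\dd\mu .
\end{equation}
Here $\mu$ is a Poisson random measure with points $(\xi_k,\tau_k,\zeta_k)$ and
intensity $\nu(\dd x,\dd s,\dd z)=\pi(\dd x)\,\dd s\,\lambda(\dd z)$. We always take
measurable modifications.

Any statement about $X^*$ presupposes that the paths of $X$ are locally integrable.
We show in the Appendix that this is equivalent to
\begin{equation}\label{eq:exist}
\int_{|z|>1}\Big(1\wedge\frac{|z|}{x}\Big)\dd\rho<\infty ,
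\end{equation}
so no generality is lost in assuming \eqref{eq:exist} throughout. The condition is
automatic if $\pi$ is finite or $\int_{|z|>1}|z|\lambda(\dd z)<\infty$. Its omission
from \cite{GK} was pointed out in \cite[Section 4.1]{GKM}.

\begin{theorem}\label{thm:slln}
Assume either that $\gamma\in(0,1)$ and
\begin{equation}\label{eq:big}
\int_{|z|>1}\frac{|z|^\gamma}{x^\gamma}\,\bone(|z|>x)\,\dd\rho<\infty ,
\end{equation}
or that $\gamma\in[1,2)$ and
\begin{equation}\label{eq:main}
\int\frac{w^\gamma\wedge w^2}{x}\,\dd\rho<\infty,
\qquad\text{where } w=|z|\,x^{1/\gamma-1}.
\end{equation}
Then
\begin{equation}\label{eq:slln}
\lim_{t\to\infty}\frac{X^*(t)-\bone(\gamma\ge1)\E X^*(t)}{t^{1/\gamma}}=0
\quad\text{a.s.}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:lil}
If $\sigma^2:=\int z^2x^{-2}\,\dd\rho<\infty$, that is, if \eqref{eq:main} holds
with $\gamma=2$, then
\begin{equation}\label{eq:lil}
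\limsup_{t\to\infty}\frac{|X^*(t)-\E X^*(t)|}{\sqrt{2t\log\log t}}=\sigma
\quad\text{a.s.}
\end{equation}
\end{theorem}

Under \eqref{eq:big} or \eqref{eq:main}, the integral in $z$ is finite for at least
one $x$. Hence each of these conditions implies
\begin{equation}\label{eq:moment}
\int_{|z|>1}|z|^\gamma\lambda(\dd z)<\infty .
\end{equation}
In particular, $\E X^*(t)$ exists when $\gamma\ge1$.

The hypotheses of \cite{GK} are expressed through numbers $\alpha\ge0$ and
$\beta\in[1,2]$ such that
\begin{equation}\label{eq:ab}
\int_{(0,1]}x^{-1-\alpha}\pi(\dd x)<\infty,\qquad
\int_{|z|\le1}|z|^\beta\lambda(\dd z)<\infty .
\end{equation}

\begin{corollary}\label{cor:GK}
Assume \eqref{eq:ab} and one of the following.
\begin{enumerate}
\item $\beta\le1+\alpha$, $\gamma\in(0,2]$, and
\begin{equation}\label{eq:GK}
\int\frac{|z|^\gamma}{x^\gamma}\,\bone(|z|>x)\,\dd\rho<\infty .
\end{equation}
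\item $\beta\ge1+\alpha$, $0<\gamma\le1/(1-\alpha/\beta)$, and \eqref{eq:big} holds.
\end{enumerate}
Then \eqref{eq:slln} holds if $\gamma<2$, and \eqref{eq:lil} holds with
$\sigma<\infty$ if $\gamma=2$.
\end{corollary}

\begin{proof}
In both cases \eqref{eq:big} holds, which settles $\gamma<1$. For $\gamma\ge1$ we
show that $h=(w^\gamma\wedge w^2)/x$ is $\rho$-integrable. Note that
$w^\gamma/x=(|z|/x)^\gamma$.

On $\{x>1\}$ we have $w\le|z|$, so $h\le(|z|^\gamma\wedge z^2)/x$, which is
integrable by \eqref{eq:basic} and \eqref{eq:moment}. On $\{x\le1<|z|\}$ we use
$h\le(|z|/x)^\gamma$ and \eqref{eq:big}. Now let $x\le1$ and $|z|\le1$. In case 1,
the region $|z|>x$ is covered by \eqref{eq:GK}, while for $|z|\le x$
\[
h\le z^2x^{2/\gamma-3}\le(|z|/x)^2\le(|z|/x)^\beta\le|z|^\beta x^{-1-\alpha}.
\]
In case 2 we have $\gamma\le\beta/(\beta-\alpha)\le\beta\le2$ and
$\beta(1-1/\gamma)\le\alpha$, so
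\[
h\le w^\beta/x=|z|^\beta x^{-1-\beta(1-1/\gamma)}\le|z|^\beta x^{-1-\alpha}.
\]
In either case \eqref{eq:ab} finishes the proof.
\end{proof}

Theorem 1 of \cite{GK}, on finite variation, is case 1 with $\alpha=0$ and
$\beta=1$. The two parts of Theorem 2 of \cite{GK}, on infinite variation, follow
from cases 1 and 2. In case 1, the conclusion there and in \cite{GKM} is only
\[
\limsup_{t\to\infty}
\frac{|X^*(t)-\bone(\gamma\ge1)\E X^*(t)|}{t^{1/\gamma}\log t}\le1\quad\text{a.s.},
\]
and in case 2 the endpoint $\gamma=1/(1-\alpha/\beta)$ is excluded. As in
\cite{GKM}, we need no extra moment of $\pi$ when $\gamma=1$.

\begin{remark}
The constant in \eqref{eq:lil} is printed as $\sqrt{\Var X^*(1)}$ in
\cite[Theorem 1]{GK}. This is a misprint: the proof there yields $\sigma$, which is
also the value stated in \cite{GKM}. In fact
$\Var X^*(t)=\int z^2x^{-2}\big(t-(1-e^{-xt})/x\big)\dd\rho$, so
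$\Var X^*(1)<\sigma^2=\lim_{t\to\infty}\Var X^*(t)/t$.
\end{remark}

\section{Preliminaries}\label{sec:pre}

We recall two facts about Poisson integrals. For $g\ge0$, the sum $\int g\,\dd\mu$
is a.s.~finite if and only if $\int(1\wedge g)\,\dd\nu<\infty$
\cite[Section 3.2]{Kingman}. The compensated integral $I(g)=\int g\,\dd(\mu-\nu)$
is linear on $L^1(\nu)+L^2(\nu)$, has mean zero, and satisfies
\begin{equation}\label{eq:I}
\E|I(g)|\le2\int|g|\,\dd\nu,\qquad \E I(g)^2=\int g^2\,\dd\nu .
\end{equation}

In this section we assume that $\int_{|z|>1}|z|\lambda(\dd z)<\infty$. For a Borel
set $A$ of pairs $(x,z)$, let
\[
X_A(u)=I(\bone_Azg_u),\qquad S_A(t)=\int_0^tX_A(u)\,\dd u .
\]
The map $u\mapsto\bone_Azg_u$ is continuous into $L^2(\nu)$ on $\{|z|\le1\}$, and
into $L^1(\nu)$ on $\{|z|>1\}$. So $X_A$ is a stationary, $L^1$-continuous process,
and $S_A$ has continuous paths. By \eqref{eq:I}, $I$ is a bounded operator on both
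spaces and hence commutes with the integral in $u$. This gives
\begin{equation}\label{eq:S}
S_A(t)=I(\bone_Azf_t)\quad\text{a.s.}
\end{equation}
For every $A$ we have $S_A+S_{A^c}=X^*-\E X^*=:S$.

If $\sigma_A^2:=\int_Az^2x^{-2}\,\dd\rho$ is finite, then
\[
L_A(t)=I\Big(\bone_A\,\frac zx\,\bone(0<s\le t)\Big),\quad t\ge0,
\]
is a centered L\'evy process with variance $\sigma_A^2t$. We take it c\`adl\`ag.
The next lemma is the key step.

\begin{lemma}\label{lem:coupling}
Let $\sigma_A<\infty$. On an extension of the probability space there is a L\'evy
process $L_A'$ with the law of $L_A$ such that, for each $t\ge0$,
\[
S_A(t)=\E[L_A'(t)\mid\mu]\quad\text{a.s.}
\]
Consequently, for every interval $\Delta\subset[0,\infty)$ and continuous
$\varphi>0$,
\begin{equation}\label{eq:jensen}
\sup_{t\in\Delta}\frac{|S_A(t)|}{\varphi(t)}\le
\E\Big[\sup_{t\in\Delta}\frac{|L_A'(t)|}{\varphi(t)}\Bigm|\mu\Big]\quad\text{a.s.}
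\end{equation}
\end{lemma}

\begin{proof}
Take independent standard exponential variables $E_k$, independent of $\mu$, and
let $\mu'$ have the points $(\xi_k,\tau_k+E_k/\xi_k,\zeta_k)$. Put
\[
Pg(x,s,z)=\int_0^\infty g(x,s+v/x,z)\,e^{-v}\,\dd v .
\]
Since $\nu$ is invariant under shifts in $s$, we have $\int Pg\,\dd\nu=\int g\,\dd\nu$
for $g\ge0$. Thus $\mu'$ has intensity $\nu$ and, by Jensen's inequality, $P$ is a
contraction on $L^2(\nu)$. Moving the points of a Poisson random measure
independently gives a Poisson random measure \cite[Chapter 5]{Kingman}, so $\mu'$
has the law of $\mu$. Define $I'$ and $L'_A$ from $\mu'$ as $I$ and $L_A$ were
defined from $\mu$.

For $g\in L^1(\nu)\cap L^2(\nu)$, averaging each term of the sum $\int g\,\dd\mu'$
over its $E_k$ gives $\E[\int g\,\dd\mu'\mid\mu]=\int Pg\,\dd\mu$. After subtracting
the means,
\[
\E[I'(g)\mid\mu]=I(Pg).
\]
This extends to all $g\in L^2(\nu)$ by continuity. For
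$g=\bone_A(z/x)\bone(0<s\le t)$, the substitution $u=s+v/x$ gives $Pg=\bone_Azf_t$,
and the first claim follows from \eqref{eq:S}. It shows that the right side of
\eqref{eq:jensen} a.s.~dominates $|S_A(t)|/\varphi(t)$ on a countable dense subset
of $\Delta$, and hence on $\Delta$ by continuity.
\end{proof}

\begin{lemma}\label{lem:max}
For every $A$ and $T>0$,
\[
\E\|S_A\|_T\le2T\int_A\frac{|z|}{x}\,\dd\rho,\qquad
\E\|S_A\|_T^2\le8T\int_A\frac{z^2}{x^2}\,(1\wedge xT)\,\dd\rho .
\]
\end{lemma}

\begin{proof}
The first bound follows from $\|S_A\|_T\le\int_0^T|X_A(u)|\,\dd u$ and \eqref{eq:I}.
For the second, assume that its right side is finite, and split $A$ into
$B=A\cap\{xT\le1\}$ and $C=A\cap\{xT>1\}$. By the Cauchy--Schwarz inequality and
\eqref{eq:I},
\[
\E\|S_B\|_T^2\le T^2\,\E X_B(0)^2=\frac T2\int_B\frac{z^2}{x^2}\,xT\,\dd\rho .
\]
By \eqref{eq:jensen} with $\varphi=1$ and the inequalities of Jensen and Doob,
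\[
\E\|S_C\|_T^2\le\E\|L_C\|_T^2\le4T\int_C\frac{z^2}{x^2}\,\dd\rho .
\]
Finally, $\|S_A\|_T^2\le2\|S_B\|_T^2+2\|S_C\|_T^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:slln}}\label{sec:slln}

The main case is $1<\gamma<2$, where we apply to each pair $(x,z)$ the better of
the two bounds in Lemma \ref{lem:max}. For $\gamma\le1$ we also use Birkhoff's
theorem: the time averages of a measurable stationary process with finite mean
converge a.s.~to a finite limit. Below, $\varepsilon\in(0,1)$ is arbitrary.

\begin{proof}[Proof for $1\le\gamma<2$]
By \eqref{eq:moment}, the results of Section \ref{sec:pre} apply. Put
\[
p_T=T^{1-1/\gamma}\,\frac{|z|}{x},\qquad
q_T=T^{1-2/\gamma}\,\frac{z^2}{x^2}\,(1\wedge xT),\qquad A=\{p_T\le q_T\}.
\]
Use the first bound of Lemma \ref{lem:max} for $S_A$ and the second for $S_{A^c}$.
Markov's inequality gives
\begin{equation}\label{eq:tail}
\p\big(\|S\|_T>2\varepsilon T^{1/\gamma}\big)
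\le\frac2\varepsilon\int_Ap_T\,\dd\rho+\frac8{\varepsilon^2}\int_{A^c}q_T\,\dd\rho
\le\frac8{\varepsilon^2}\int(p_T\wedge q_T)\,\dd\rho .
\end{equation}
In terms of $r=xT$ and $w=|z|x^{1/\gamma-1}$,
\[
xp_T=w\,r^{1-1/\gamma},\qquad xq_T=w^2\,r^{1-2/\gamma}(1\wedge r).
\]

Let $1<\gamma<2$, so that $1-2/\gamma<0<1-1/\gamma$. Let $T$ run through
$1,2,4,\dots$. Then $r$ runs through $x,2x,4x,\dots$, and summing geometric series
yields the two bounds
\begin{align*}
x\sum_T(p_T\wedge q_T)&\le w\sum_{r\le w^\gamma}r^{1-1/\gamma}
+w^2\sum_{r>w^\gamma}r^{1-2/\gamma}\le c\,w^\gamma,\\
x\sum_T(p_T\wedge q_T)&\le w^2\sum_{r\le1}r^{2-2/\gamma}
+w^2\sum_{r>1}r^{1-2/\gamma}\le c\,w^2 .
\end{align*}
By \eqref{eq:main}, the probabilities in \eqref{eq:tail} are therefore summable
along $T=2^n$. The Borel--Cantelli lemma gives $\|S\|_{2^n}=o(2^{n/\gamma})$ a.s.
Since $\|S\|_T$ is nondecreasing in $T$, this proves \eqref{eq:slln}.

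If $\gamma=1$, then $p_T\wedge q_T\le(w\wedge w^2)/x$ and $q_T\to0$ as
$T\to\infty$. By \eqref{eq:tail} and dominated convergence, $S(T)/T\to0$ in
probability. By Birkhoff's theorem, the convergence is almost sure.
\end{proof}

\begin{proof}[Proof for $0<\gamma<1$]
The stationary process $X-Y$ in \eqref{eq:LI} has finite mean. By Birkhoff's
theorem, its integral over $[0,t]$ is $O(t)=o(t^{1/\gamma})$ a.s. For the large
jumps, termwise integration gives
\begin{equation}\label{eq:Ybound}
\int_0^t|Y(u)|\,\dd u\le t\int_{|z|>1}|z|g_0\,\dd\mu+H(t),
\qquad H(t)=\int_{|z|>1,\ 0<s\le t}\frac{|z|}{x}\,\dd\mu .
\end{equation}
The coefficient of $t$ is a.s.~finite by \eqref{eq:basic}, because
$\int(1\wedge|z|g_0)\,\dd s=(1+\log|z|)/x$ for $|z|>1$. It remains to treat $H$.
Put $y=|z|/x$. Since $v\mapsto1\wedge v$ is subadditive on $[0,\infty)$,
\[
\varepsilon\,\p\big(H(T)>\varepsilon T^{1/\gamma}\big)
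\le\E\big(1\wedge T^{-1/\gamma}H(T)\big)
\le\int_{|z|>1}\big(T\wedge yT^{1-1/\gamma}\big)\,\dd\rho .
\]
Sum the last integrand over $T=1,2,4,\dots$. As $1-1/\gamma<0$, the sum is at most
$cy$. Splitting at $T=y^\gamma$ shows that it is also at most $cy^\gamma$. The
function $y\wedge y^\gamma$ is $\rho$-integrable on $\{|z|>1\}$ by \eqref{eq:exist}
and \eqref{eq:big}. The Borel--Cantelli lemma and the monotonicity of $H$ now give
$H(t)=o(t^{1/\gamma})$ a.s.
\end{proof}

\section{Proof of Theorem \ref{thm:lil}}\label{sec:lil}

We control small values of $x$ by Lemma \ref{lem:coupling}. The rest of the process
differs from a L\'evy process by $o(\sqrt t)$.

Let $\varphi(t)=\sqrt{2t\log\log t}$ for $t\ge16$, and $\varphi(t)=\varphi(16)$ for
$0\le t<16$. Then $\varphi$ is continuous and nondecreasing, and
$\varphi(t)\ge\sqrt t$. The law of the iterated logarithm for centered L\'evy
processes with finite variance \cite[Proposition 48.9]{Sato} states that
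\begin{equation}\label{eq:HW}
\limsup_{t\to\infty}\frac{|L_A(t)|}{\varphi(t)}=\sigma_A\quad\text{a.s.}
\end{equation}
To pass to the limit in \eqref{eq:jensen}, we need an integrable majorant. The
following lemma is known for random walks \cite{Pisier}. We prove it by the stopping
argument of Hoffmann-J{\o}rgensen \cite{HJ}.

\begin{lemma}\label{lem:M}
If $\sigma_A<\infty$, then $M=\sup_{t\ge0}|L_A(t)|/\varphi(t)$ has finite mean.
\end{lemma}

\begin{proof}
Let $J=\sup_{t>0}|L_A(t)-L_A(t-)|/\varphi(t)$. Then $\E J<\infty$, since
\[
\p(J>v)\le\nu\big\{(x,z)\in A,\ s>0,\ |z|/x>v\sqrt s\big\}=\sigma_A^2/v^2 .
\]
By \eqref{eq:HW}, there is $K>0$ with $\p(M>K)\le1/2$. Let
$\theta=\inf\{t:|L_A(t)|>K\varphi(t)\}$, so that $\{\theta<\infty\}=\{M>K\}$.
Conditionally on this event, the strong Markov property shows that
\[
\widetilde M=\sup_{t\ge0}|L_A(\theta+t)-L_A(\theta)|/\varphi(t)
\]
has the law of $M$. For $t\ge\theta$,
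\[
|L_A(t)|\le K\varphi(\theta)+J\varphi(\theta)+\widetilde M\varphi(t-\theta)
\le(K+J+\widetilde M)\varphi(t).
\]
Hence $M\le K+J+\bone(\theta<\infty)\widetilde M$, and for every $N>0$
\[
\E(M\wedge N)\le K+\E J+\tfrac12\E(M\wedge N).
\]
Rearranging and letting $N\to\infty$ gives $\E M\le2(K+\E J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lil}]
Fix $\varepsilon>0$, and let $A=\{x\le\varepsilon\}$ and $B=\{x>\varepsilon\}$.
Apply \eqref{eq:jensen} with $\Delta=[n,\infty)$ and let $n\to\infty$. By
\eqref{eq:HW}, Lemma \ref{lem:M} and conditional dominated convergence,
\begin{equation}\label{eq:slow}
\limsup_{t\to\infty}\frac{|S_A(t)|}{\varphi(t)}\le\sigma_A\quad\text{a.s.}
\end{equation}

The stationary process $V(t)=I(\bone_B(z/x)g_t)$ has variance
$\int_Bz^2/(2x^3)\,\dd\rho\le\sigma^2/(2\varepsilon)$. From \eqref{eq:S} and the
identity $xf_t=\bone(0<s\le t)+g_0-g_t$ we get, for each $t$,
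\begin{equation}\label{eq:langevin}
D(t):=S_B(t)-L_B(t)=V(0)-V(t)\quad\text{a.s.}
\end{equation}
Thus $\sup_{n\le t\le n+1}|D(t)|\le|V(0)|+U_n$, where
\[
U_n=|V(n)|+\sup_{n\le t\le n+1}|D(t)-D(n)| .
\]
The $U_n$ are identically distributed, because the law of $\mu$ is invariant under
time shifts. Also $\E U_0^2<\infty$, by Lemma \ref{lem:max} and Doob's inequality.
So $\sum_n\p(U_n>\delta\sqrt n)<\infty$ for every $\delta>0$, and therefore
$D(t)=o(\sqrt t)$ a.s.

Since $S=L_B+S_A+D$, it follows from \eqref{eq:HW} and \eqref{eq:slow} that
\[
\sigma_B-\sigma_A\le\limsup_{t\to\infty}\frac{|S(t)|}{\varphi(t)}
\le\sigma_B+\sigma_A\quad\text{a.s.}
\]
Let $\varepsilon\downarrow0$ along a sequence. Then $\sigma_A\to0$ and
$\sigma_B\to\sigma$, which proves \eqref{eq:lil}.
\end{proof}

\section*{Appendix: Existence of the integrated process}

We show that $X$ has a.s.~locally integrable paths if and only if \eqref{eq:exist}
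holds. Since $X-Y$ is stationary with finite mean, it suffices to consider $Y$.
Under \eqref{eq:exist} the sum $H(t)$ is a.s.~finite, and \eqref{eq:Ybound} gives
local integrability.

Conversely, let $Y$ be a.s.~integrable on $[0,2]$. Write $Y=Y_+-Y_-$, where the
independent, nonnegative, stationary processes $Y_\pm$ come from the jumps with
$\pm z>1$. By independence, for almost every path $y$ of $Y_-$ the variable
$Z=\int_0^2|Y_+(u)-y(u)|\,\dd u$ is a.s.~finite. Fix such a path, and choose $K$ so
that $\p(Z\le K)$ and $\p(Y_+(0)\le K)$ are both at least $3/4$. Then
\begin{align*}
K\ge\E[Z\bone(Z\le K)]
&\ge\int_0^2(y(u)-K)_+\,\p(Z\le K,\ Y_+(u)\le K)\,\dd u\\
&\ge\frac12\int_0^2(y(u)-K)_+\,\dd u .
\end{align*}
So $Y_-$, and with it $Y_+$, is a.s.~integrable on $[0,2]$. This means that
$\int_{|z|>1}|z|f_2\,\dd\mu<\infty$ a.s., whence
$\int_{|z|>1}(1\wedge|z|f_2)\,\dd\nu<\infty$. For $x>1$ and $0<s\le1$ we have
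$f_2(x,s)\ge1/(2x)$, and the set $\{x\le1<|z|\}$ has finite $\rho$-measure. This
proves \eqref{eq:exist}.

For $\gamma<1$, existence does not follow from \eqref{eq:GK} and has to be assumed.
To see this, take $x_n=2^{n^2}$, $\pi=\sum_{n\ge1}n^{-2}x_n\delta_{x_n}$ and
$\lambda=\sum_{n\ge1}n^2x_n^{-1}\delta_{x_n}$. Then \eqref{eq:basic} holds, and the
integral in \eqref{eq:GK} equals $\sum_{n<m}(m/n)^2(x_n/x_m)^{1-\gamma}<\infty$.
However, each atom $(x_n,x_n)$ of $\rho$ contributes $1$ to the integral in
\eqref{eq:exist}.

\end{document}
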